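\documentclass[reqno]{amsart}
\usepackage[a4paper, centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title{Radial Schur multipliers on finite dimensional CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L07; Secondary 20F65, 47B10, 47B35, 46L52}
\keywords{Schur multipliers, CAT(0) cube complexes, Hankel matrices, Schatten classes}

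\begin{abstract}
We determine the functions that define a radial Schur multiplier on every CAT(0) cube complex of dimension at most $N$. The condition is the trace class condition found by Vergara for products of $N$ trees, and the norm is largest on the product of $N$ trees of infinite degree. This answers a question of Vergara. We also treat the Schatten classes $S_p$ with $1<p<\infty$. On any unbounded finite dimensional CAT(0) cube complex, the completely bounded radial multipliers of $S_p$ are exactly the even completely bounded Fourier multipliers of $L_p(\T)$. This follows from a uniform bound on the kernels $z^{d(x,y)}$, $|z|=1$, whose order in $p$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A kernel $\phi:X\times X\to\C$ on a set $X$ acts on matrices by
\begin{align*}
M_\phi(A)=(\phi(x,y)A_{x,y})_{x,y\in X}.
\end{align*}
It is called a Schur multiplier if $M_\phi$ is bounded on $\mathcal{B}(\ell_2(X))$. In that case $M_\phi$ is completely bounded with the same norm, which is denoted by $\|\phi\|_{cb}$. By Grothendieck's theorem \cite[Theorem 5.1]{Pis}, $\|\phi\|_{cb}\leq K$ if and only if there are maps $P,Q$ from $X$ to a Hilbert space such that
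\begin{align}\label{Gro}
\phi(x,y)=\langle P(x),Q(y)\rangle\quad\text{and}\quad\|P(x)\|\,\|Q(y)\|\leq K,\qquad\forall x,y\in X.
\end{align}

In this article $X$ will be the vertex set of a CAT(0) cube complex, and $d$ the distance in its 1-skeleton. We make no assumption of local finiteness. Each function $\dot\phi$ on $\N=\{0,1,2,\dots\}$ defines a radial kernel $\phi=\dot\phi\circ d$. We write $\dd_j\dot\phi(n)=\dot\phi(n)-\dot\phi(n+j)$ for $j=1,2$, and we define numbers $b_r(k)\geq0$ by
\begin{align*}
(1-t)^{-r}=\sum_{k\geq0}b_r(k)t^k,\qquad r\in\N.
\end{align*}
Thus $b_0=\delta_0$, and $b_r(k)=\binom{r+k-1}{r-1}$ for $r\geq1$. Given $N\geq1$, consider the generalised Hankel matrix
\begin{align}\label{defH}
H=\left(b_N(i)^{\frac12}\,b_N(j)^{\frac12}\,\dd_2^N\dot\phi(i+j)\right)_{i,j\in\N}.
\end{align}
When the limits exist, put
\begin{align*}
c_\pm=\frac12\lim_{n\to\infty}\dot\phi(2n)\pm\frac12\lim_{n\to\infty}\dot\phi(2n+1).
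\end{align*}
Let $\mathcal{T}_q$ be the homogeneous tree of degree $q$. Radial Schur multipliers on $\mathcal{T}_q$ were characterised by Haagerup, Steenstrup and Szwarc \cite{HSS}. Vergara extended their theorem to products, and we shall use the following case of \cite[Theorem A]{Ver}.

\begin{thm}[Vergara]\label{thmVer}
Let $N\geq1$ and $3\leq q<\infty$. A bounded function $\dot\phi:\N\to\C$ defines a radial Schur multiplier on $\mathcal{T}_q^N$ if and only if $H\in S_1(\ell_2(\N))$. If so, then $c_\pm$ exist and
\begin{align*}
\left(\tfrac{q-2}{q}\right)^N\|H\|_{S_1}+|c_+|+|c_-|\leq\|\phi\|_{cb}\leq\|H\|_{S_1}+|c_+|+|c_-|.
\end{align*}
\end{thm}

A product of $N$ trees is a CAT(0) cube complex of dimension $N$, and Vergara asked whether $H\in S_1$ is sufficient on all such complexes. The question cannot be reduced to Theorem \ref{thmVer} by an embedding. There are finite dimensional CAT(0) cube complexes that embed isometrically in no finite product of trees \cite{CH}, even in dimension 2 \cite{DP}. Building on work of Mizuta \cite{Miz}, Vergara obtained a sufficient condition in which $\dd_2^N$ is replaced by $\dd_2$ in \eqref{defH}, with a constant depending on $N$ \cite[Theorem C]{Ver}. That condition is strictly stronger when $N\geq2$ \cite[\S7]{Ver}. We answer the question affirmatively, with the best possible bound.

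\begin{thmA}
Let $N\geq1$. A bounded function $\dot\phi:\N\to\C$ defines a radial Schur multiplier on every CAT(0) cube complex of dimension at most $N$ if and only if $H\in S_1(\ell_2(\N))$. If so, then $c_\pm$ exist, and on every such complex
\begin{align}\label{sharp}
\|\phi\|_{cb}\leq\|H\|_{S_1}+|c_+|+|c_-|.
\end{align}
Equality holds on $\mathcal{T}_\infty^N$.
\end{thmA}

In particular, $H\in S_1$ characterises the radial Schur multipliers on each $N$-dimensional complex containing an isometric copy of $\mathcal{T}_3^N$. For $\dot\phi(n)=z^n$ with $|z|<1$, the matrix $H$ has rank one, and \eqref{sharp} becomes
\begin{align*}
\|z^d\|_{cb}\leq\left(\frac{|1-z^2|}{1-|z|^2}\right)^N.
\end{align*}
This stays bounded as $z\to\pm1$ nontangentially. The estimate given by \cite[Theorem C]{Ver} is a multiple of $|1-z^2|(1-|z|^2)^{-N}$, which does not when $N\geq2$.

The proof of Theorem A follows the factorisation scheme of \cite{HSS} and \cite{Ver}. In place of Mizuta's polytopes, we use a form of the weights with which Brodzki, Campbell, Guentner, Niblo and Wright \cite{BCGNW} proved property A. Related coefficients occur in the representations of Guentner and Higson \cite{GH}.

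We next turn to Schatten classes. Let $\|\phi\|_{cb,p}$ be the least $K$ such that $\|M_\phi(A)\|_{S_p}\leq K\|A\|_{S_p}$ for all finitely supported matrices $A$ with entries in $M_r(\C)$, for all $r\geq1$. This norm is submultiplicative and does not change when $p$ is replaced by its conjugate exponent $p'$. For $p=1,\infty$ it equals $\|\phi\|_{cb}$. Put $p_*=\max\{p,p'\}$. Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite{GPPW} recently proved that on a tree $\|z^d\|_{cb,p}$ is at most a constant times $p_*$, for all $z\in\T$ and $1<p<\infty$. From this they deduced a characterisation of radial multipliers on trees; see also \cite{Arh}. Both results hold in every finite dimension.

\begin{thmB}
For each $N\geq1$ there is a constant $\kappa_N$ such that, on every CAT(0) cube complex of dimension at most $N$,
\begin{align*}
\|z^d\|_{cb,p}\leq\kappa_N\,p_*^N,\qquad\forall z\in\T,\ 1<p<\infty.
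\end{align*}
The order $p_*^N$ is optimal: on $\Z^N$ one has $\|\mathrm{i}^d\|_{cb,p}\geq(cp_*)^N$, for an absolute constant $c>0$.
\end{thmB}

Let $T_{\dot\phi}$ be the Fourier multiplier on $\T$ with symbol $k\mapsto\dot\phi(|k|)$. Its completely bounded norm on $L_p(\T)$, that is, its norm on $L_p(\T;S_p)$, will be denoted by $\|T_{\dot\phi}\|_{cb,p}$.

\begin{thmC}
Let $1<p<\infty$, let $\dot\phi:\N\to\C$, and let $X$ be a CAT(0) cube complex of dimension at most $N$. Then
\begin{align*}
\|\phi\|_{cb,p}\leq\kappa_N^2\,p_*^{2N}\,\|T_{\dot\phi}\|_{cb,p}.
\end{align*}
If $X$ has infinite diameter, then also $\|T_{\dot\phi}\|_{cb,p}\leq\|\phi\|_{cb,p}$.
\end{thmC}

Hence the class of multipliers, which depends on the dimension at $p=1,\infty$, is the same for all unbounded finite dimensional complexes when $1<p<\infty$. We have not tried to optimise $\kappa_N$. Nor do we know whether the exponent $2N$ in Theorem C can be lowered; for $N=1$ this question is raised in \cite{GPPW}.

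On a tree, $z^d$ is essentially a martingale transform. For a general complex we write it as a combination, with summable coefficients, of products of exactly $N$ kernels of Calder\'on--Zygmund type. The decomposition is obtained by induction on the dimension, using a partition of the hyperplanes introduced by Wright \cite{Wri}.

Section \ref{secA} contains the proof of Theorem A. The kernels that serve as building blocks for Theorem B are studied in Section \ref{secHier}, and the decomposition is carried out in Section \ref{secWidth}. Theorems B and C are deduced in Section \ref{secSchatten}.

\section{Radial multipliers on CAT(0) cube complexes}\label{secA}

\subsection{Hyperplanes and down-sets}
Let $\HH$ be a partially ordered set. For $C\subset\HH$, let $\dn C$ be the set of all $h$ such that $h\leq g$ for some $g\in C$, and write $\dn g=\dn\{g\}$. We call $C$ a \emph{down-set} if $C=\dn C$. We call it \emph{convex} if it contains every element lying between two of its elements. The \emph{width} of $C$ is the largest cardinality of an antichain in $C$. By Dilworth's theorem \cite{Dil}, a finite set of width at most $n$ is a disjoint union of $n$ chains, some of which may be empty.

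We need the following facts about a CAT(0) cube complex $X$; see \cite{Sag} or \cite[\S1]{Wri}. Each hyperplane divides the vertices into two halfspaces, and $d(x,y)$ is the number of hyperplanes separating $x$ from $y$. Two hyperplanes cross if the four intersections of their halfspaces are nonempty. A family of pairwise crossing hyperplanes has at most $\dim X$ members.

Fix a vertex $o$, and let $h^+$ be the halfspace of $h$ not containing $o$. Order the hyperplanes by declaring $h\leq g$ if $g^+\subset h^+$, and put $D(x)=\{h: x\in h^+\}$.

\begin{lem}\label{lemD}
Each $D(x)$ is a finite down-set of width at most $\dim X$, and
\begin{align*}
d(x,y)=|D(x)|+|D(y)|-2|D(x)\cap D(y)|.
\end{align*}
\end{lem}
\begin{proof}
The hyperplanes separating $x$ from $y$ form the symmetric difference of $D(x)$ and $D(y)$. This gives the formula, as well as $|D(x)|=d(o,x)$. Clearly $D(x)$ is a down-set. If $g,h\in D(x)$ are incomparable, then $g^+\cap h^+$ contains $x$, the complement of $g^+\cup h^+$ contains $o$, and neither of $g^+,h^+$ contains the other. So $g$ and $h$ cross.
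\end{proof}

Nothing else about cube complexes will be used in our upper bounds.

\subsection{Proof of sufficiency}
For a finite down-set $V$, let $\mu(V)$ be the number of its maximal elements. The next identity is a version of the computation of the $\ell_1$ norm of the weights in \cite{BCGNW}.

\begin{lem}\label{lemcount}
Let $W$ be a finite partially ordered set of width at most $N$, and let $k\in\N$. Then
\begin{align*}
\sum_{|W\setminus V|+j=k}b_{N-\mu(V)}(j)=b_N(k),
\end{align*}
where the sum runs over the down-sets $V\subset W$ and the integers $j\in\N$.
\end{lem}
\begin{proof}
Let $0<t<1$, and form a random subset $R\subset W$ by keeping each element independently with probability $1-t$. We have $\dn R=V$ exactly when $R$ contains the maximal elements of $V$ and avoids $W\setminus V$. Therefore
\begin{align*}
\sum_V t^{|W\setminus V|}(1-t)^{\mu(V)}=1.
\end{align*}
Since $\mu(V)\leq N$, it remains to divide by $(1-t)^N$ and compare the coefficients of $t^k$.
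\end{proof}

The convergence assertion in the following lemma is also proved in \cite[\S3]{Ver}.

\begin{lem}\label{lemsum}
Let $a:\N\to\C$ be bounded, with $\sum_k b_N(k)|\dd_1^Na(k)|<\infty$. Then $a$ converges, and
\begin{align*}
\sum_{k\geq0}b_N(k)\,\dd_1^Na(k)=a(0)-\lim_{k\to\infty}a(k).
\end{align*}
\end{lem}
\begin{proof}
For $0\leq r\leq N$, put $s_r(m)=\sum_kb_r(k)\dd_1^Na(m+k)$. Since $b_r(k)\leq b_N(m+k)$, the series converges absolutely, and $s_r(m)\to0$ as $m\to\infty$. Moreover $\dd_1s_r=s_{r-1}$ for $r\geq1$, and $s_0=\dd_1^Na$. Hence $\dd_1^N(a-s_N)=0$. So $a-s_N$ is a bounded polynomial, and thus a constant.
\end{proof}

\begin{prop}\label{propsuff}
Let $\dim X\leq N$, and let $\dot\phi$ be bounded with $H\in S_1(\ell_2(\N))$. Then $c_\pm$ exist and \eqref{sharp} holds.
\end{prop}
\begin{proof}
For every $n\in\N$,
\begin{align*}
\sum_{k\geq0}b_N(k)|\dd_2^N\dot\phi(n+2k)|\leq\sum_{k\geq0}|H_{k,k+n}|\leq\|H\|_{S_1}.
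\end{align*}
Applying Lemma \ref{lemsum} to $a(k)=\dot\phi(n+2k)$, we find that $c_\pm$ exist and
\begin{align}\label{resum}
\sum_{k\geq0}b_N(k)\,\dd_2^N\dot\phi(n+2k)=\dot\phi(n)-c_+-(-1)^nc_-.
\end{align}
Write $H=A^*B$ with $\|A\|_{S_2}\|B\|_{S_2}=\|H\|_{S_1}$. Put $\xi_k=b_N(k)^{-1/2}B\delta_k$ and $\eta_k=b_N(k)^{-1/2}A\delta_k$, so that $\langle\xi_k,\eta_l\rangle=\dd_2^N\dot\phi(k+l)$. Define
\begin{align*}
P(x)&=\sum_{V\subset D(x)}\ \sum_{j\geq0}b_{N-\mu(V)}(j)^{\frac12}\;\delta_V\otimes\delta_j\otimes\xi_{|D(x)\setminus V|+j},\\
Q(y)&=\sum_{V\subset D(y)}\ \sum_{j\geq0}b_{N-\mu(V)}(j)^{\frac12}\;\delta_V\otimes\delta_j\otimes\eta_{|D(y)\setminus V|+j},
\end{align*}
where $V$ ranges over down-sets and the vectors $\delta_V$ are orthonormal. Lemma \ref{lemcount} with $W=D(x)$ gives
\begin{align*}
\|P(x)\|^2=\sum_{k\geq0}b_N(k)\|\xi_k\|^2=\|B\|_{S_2}^2.
\end{align*}
Likewise $\|Q(y)\|=\|A\|_{S_2}$. The down-sets that occur in both $P(x)$ and $Q(y)$ are those of $W=D(x)\cap D(y)$, and they satisfy
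\begin{align*}
|D(x)\setminus V|+|D(y)\setminus V|=d(x,y)+2|W\setminus V|.
\end{align*}
A second application of Lemma \ref{lemcount} therefore yields
\begin{align*}
\langle P(x),Q(y)\rangle&=\sum_{V\subset W}\sum_{j\geq0}b_{N-\mu(V)}(j)\,\dd_2^N\dot\phi\big(d(x,y)+2|W\setminus V|+2j\big)\\
&=\sum_{k\geq0}b_N(k)\,\dd_2^N\dot\phi(d(x,y)+2k).
\end{align*}
By \eqref{Gro} and \eqref{resum}, the kernel $\phi-c_+-(-1)^dc_-$ has norm at most $\|H\|_{S_1}$. Finally, $(-1)^{d(x,y)}=(-1)^{|D(x)|}(-1)^{|D(y)|}$ has norm 1.
\end{proof}

\subsection{Proof of necessity}
The remaining assertions come from products of trees.

\begin{proof}[Proof of Theorem A]
Proposition \ref{propsuff} gives sufficiency and \eqref{sharp}. Conversely, suppose that $\dot\phi$ defines a Schur multiplier $\phi$ on $\mathcal{T}_\infty^N$. This complex contains $\mathcal{T}_q^N$ isometrically for each finite $q$. By restriction and Theorem \ref{thmVer}, we get $H\in S_1$ and
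\begin{align*}
\|\phi\|_{cb}\geq\left(\tfrac{q-2}{q}\right)^N\|H\|_{S_1}+|c_+|+|c_-|.
\end{align*}
Letting $q\to\infty$ gives equality in \eqref{sharp}.
\end{proof}

\section{Multipliers adapted to a hierarchy}\label{secHier}

In this section and the next, all sets are finite, and kernels may be rectangular. A \emph{pull-back} of $\phi$ is a kernel of the form $(x,y)\mapsto\phi(a(x),b(y))$; restrictions are a special case. By \eqref{Gro}, pull-backs do not increase $\|\cdot\|_{cb}$. A kernel depending on only one variable has norm equal to its supremum norm.

\subsection{Boundedness on Schatten classes}
A \emph{hierarchy} on a set $\Omega$ is a family of subsets, called \emph{cells}, obtained by starting from $\Omega$ and repeatedly splitting a cell into two nonempty parts until only singletons remain. All the sets that appear along the way are cells. A kernel $\tau$ on $\Omega\times\Omega$ is \emph{adapted} to the hierarchy if $|\tau|\leq1$ and
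\begin{align*}
\|\tau|_{Q\times Q^c}\|_{cb}\leq1,\qquad\|\tau|_{Q^c\times Q}\|_{cb}\leq1,\qquad\text{for every cell }Q.
\end{align*}
We call $\tau$ adapted if it is adapted to some hierarchy. Multiplication by a kernel $\psi$ with $\|\psi\|_{cb}\leq1$ preserves this property.

\begin{lem}\label{lempull}
If $\tau$ is adapted and $a:\Omega'\to\Omega$ is any map, then $\tau(a(\cdot),a(\cdot))$ is adapted.
\end{lem}
\begin{proof}
Take the nonempty preimages of the cells, and complete them to a hierarchy by splitting the fibres of $a$ arbitrarily. For a preimage, the two blocks are pull-backs of blocks of $\tau$. For a cell contained in a fibre, each block depends on only one variable.
\end{proof}

The following estimate is an instance of interpolation between $L_2$ and noncommutative martingale BMO \cite{Mus}. Since the order of the constant matters to us, we give a direct proof. It uses Cuculescu's projections \cite{Cuc}, in the spirit of the good-$\lambda$ method of Jiao, Os\k{e}kowski and Wu \cite{JOW}.

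\begin{prop}\label{propadapted}
There is an absolute constant $\kappa$ such that $\|\tau\|_{cb,p}\leq\kappa p_*$ for every adapted kernel $\tau$ and every $1<p<\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{lempull}, applied to the projections $\Omega\times\{1,\dots,r\}\to\Omega$, it suffices to consider scalar matrices $A$. As $M_\tau$ is a contraction on $S_2$, duality and interpolation allow us to assume $p\geq4$. The kernel $\overline{\tau(y,x)}$ is adapted to the same hierarchy as $\tau$. So, at the cost of a factor 4, we may assume that $\tau$ and $A$ are hermitian. Put $B=M_\tau(A)$. We abbreviate $\|\cdot\|_{S_p}$ to $\|\cdot\|_p$.

Choose partitions $\mathcal{P}_1,\dots,\mathcal{P}_m$ of $\Omega$ into cells, going from the partition into singletons to $\{\Omega\}$, each obtained from the previous one by merging two cells. Let $e_Q$ be the projection onto $\ell_2(Q)$. Let $E_j(S)=\sum_{Q\in\mathcal{P}_j}e_QSe_Q$, denote its range by $\mathcal{M}_j$, and put $E_0=0$. If $S=M_\tau(R)$ and $Q\in\mathcal{P}_j$, then
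\begin{align*}
\|(S-E_{j-1}S)e_Q\|_\infty\leq2\|R\|_\infty.
\end{align*}
For $j=1$ this follows from $|\tau|\leq1$. For $j\geq2$, the cell $Q$ is a union of at most two cells $Q'\in\mathcal{P}_{j-1}$, and $(S-E_{j-1}S)e_{Q'}=(1-e_{Q'})Se_{Q'}$ has norm at most $\|R\|_\infty$. Summing over $Q\in\mathcal{P}_j$, we obtain for every projection $r\in\mathcal{M}_j$
\begin{align}\label{bmo}
\|(S-E_{j-1}S)r\|_2^2\leq4\|R\|_\infty^2\Tr r.
\end{align}

Fix $\lambda>0$, and put $B_j=E_jB$ and $q_0=1$. For $1\leq j\leq m$, let $q_j$ be the spectral projection for $(-\infty,\lambda]$ of the compression of $B_j$ to the range of $q_{j-1}$, and let $r_j=q_{j-1}-q_j$. Then $q_j,r_j\in\mathcal{M}_j$, and
\begin{align*}
q_jB_jq_j\leq\lambda q_j,\qquad r_jB_jr_j\geq\lambda r_j,\qquad q_jB_jr_j=0.
\end{align*}
The projection $r=\sum_jr_j$ satisfies $\Tr(rB)=\sum_j\Tr(r_jB_j)\geq\lambda\Tr r$. Let $\beta_k$ be the mean of the $k$ largest singular values of $B$, and let $\nu(\lambda)=|\{k:\beta_k\geq\lambda\}|$. Since $(\beta_k)$ is nonincreasing, Ky Fan's inequality gives $\Tr r\leq\nu(\lambda)$. By Hardy's inequality,
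\begin{align}\label{hardy}
\int_0^\infty\lambda^{p-1}\nu(\lambda)\,d\lambda=\frac1p\sum_k\beta_k^p\leq\frac{(p')^p}{p}\|B\|_p^p\leq\frac4p\|B\|_p^p.
\end{align}

For a hermitian matrix $S$, define
\begin{align*}
\Lambda(S)=\sum_j\big[r_j(S-E_{j-1}S)r_j+q_j(S-E_jS)r_j+r_j(S-E_jS)q_j\big].
\end{align*}
Then
\begin{align}\label{good}
B-\Lambda(B)=q_mBq_m+\sum_jr_jB_{j-1}r_j\leq\lambda.
\end{align}
The terms defining $\Lambda(S)$ are mutually orthogonal in $S_2$. So are the two terms on the right of
\begin{align*}
(S-E_{j-1}S)r_j=(S-E_jS)r_j+(E_jS-E_{j-1}S)r_j,
\end{align*}
and the first of these is an orthogonal projection of $Sr_j$. Consequently,
\begin{align}\label{Lam}
\|\Lambda(S)\|_2^2\leq3\sum_j\|(S-E_{j-1}S)r_j\|_2^2\leq6\|S\|_2^2.
\end{align}

Let $\varepsilon=1/(14p)$, and write $A=A'+A''$ with $A'=A\one_{\{|A|\leq\varepsilon\lambda\}}$. Apply the first inequality of \eqref{Lam}, together with \eqref{bmo}, to $M_\tau(A')$. Apply the bound $6\|S\|_2^2$ to $M_\tau(A'')$. By \eqref{good} and the monotonicity of eigenvalues,
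\begin{align*}
\Tr(B-\lambda)_+^2\leq\|\Lambda(B)\|_2^2\leq24\varepsilon^2\lambda^2\nu(\lambda)+12\Tr\big(A^2\one_{\{|A|>\varepsilon\lambda\}}\big).
\end{align*}
The same bound holds for $-B$. Add the two, multiply by $\lambda^{p-3}$ and integrate. Using \eqref{hardy}, we get
\begin{align*}
\frac{2}{p(p-1)(p-2)}\|B\|_p^p\leq\frac{192\,\varepsilon^2}{p}\|B\|_p^p+\frac{24\,\varepsilon^{2-p}}{p-2}\|A\|_p^p.
\end{align*}
Since $192\varepsilon^2\leq p^{-2}$, it follows that $\|B\|_p^p\leq\frac{24p^3}{p-2}(14p)^{p-2}\|A\|_p^p\leq(14p)^p\|A\|_p^p$.
\end{proof}

\subsection{Products of elementary kernels}
A kernel on $\Omega_1\times\Omega_2$ is \emph{elementary} if its extension by zero to the square of the disjoint union $\Omega_1\sqcup\Omega_2$ is adapted. By Lemma \ref{lempull}, pull-backs of elementary kernels are elementary. An adapted kernel on $\Omega\times\Omega$ is elementary as well: pull it back along $\Omega\sqcup\Omega\to\Omega$ and multiply by the indicator function of a rectangle.

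For $n\geq1$, let $\|\phi\|_{(n)}$ be the infimum of $\sum_\nu|c_\nu|$ over all finite decompositions
\begin{align*}
\phi=\sum_\nu c_\nu\,\tau_{\nu,1}\cdots\tau_{\nu,n}
\end{align*}
with elementary kernels $\tau_{\nu,i}$. Proposition \ref{propadapted} gives
\begin{align}\label{degree}
\|\phi\|_{cb,p}\leq(\kappa p_*)^n\|\phi\|_{(n)}.
\end{align}
The following properties are immediate, and will be used without further mention. The norm $\|\cdot\|_{(n)}$ does not increase under pull-backs, and
\begin{gather*}
\|\phi\|_{(n+1)}\leq\|\phi\|_{(n)}\leq\|\phi\|_{cb},\\
\|\psi\phi\|_{(n)}\leq\|\psi\|_{cb}\|\phi\|_{(n)},\qquad\|\psi\phi\|_{(n+n')}\leq\|\psi\|_{(n')}\|\phi\|_{(n)}.
\end{gather*}
In particular, if the rows are divided into classes, then $\|\phi\|_{(n)}$ is at most the sum of the norms of the restrictions to these classes.

The reason for introducing these norms is that kernels can be glued along a tree without increasing $n$. Let $\Omega$ be a set of words of a fixed length. For each proper prefix $\alpha$, including the empty one, let $Z_\alpha$ be the set of letters that follow $\alpha$ in some word of $\Omega$, and let $\phi_\alpha$ be a kernel on $Z_\alpha\times Z_\alpha$. The \emph{glued kernel} $\Phi$ on $\Omega\times\Omega$ vanishes on the diagonal. For $x\neq y$ it is given by
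\begin{align*}
\Phi(x,y)=\phi_\alpha(x_j,y_j),
\end{align*}
where $\alpha$ is the longest common prefix of $x$ and $y$, and $x_j\neq y_j$ are the next letters.

\begin{lem}\label{lemglue}
We have $\|\Phi\|_{(n)}\leq2^{n+2}\max_\alpha\|\phi_\alpha\|_{(n)}$.
\end{lem}
\begin{proof}
Assume that $\|\phi_\alpha\|_{(n)}<1$ for all $\alpha$. Then each $\phi_\alpha$ is a convex combination of products of $n$ elementary kernels. Choosing one such product at random for each $\alpha$ and averaging, we reduce to the case $\phi_\alpha=\tau_{\alpha,1}\cdots\tau_{\alpha,n}$.

We now use the standard decoupling device of a random bipartition. Split each $Z_\alpha$ as $Z_\alpha'\sqcup Z_\alpha''$, placing the letters independently with equal probabilities. Let $\Sigma_i$ be glued from the kernels $\sigma_{\alpha,i}=\one_{Z_\alpha'\times Z_\alpha''}\tau_{\alpha,i}$. Then $\Phi$ is the expectation of $4\Sigma_1\cdots\Sigma_n$, so it suffices to show that each $\Sigma_i/2$ is adapted.

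The restriction of $\tau_{\alpha,i}$ to $Z_\alpha'\times Z_\alpha''$ is elementary. By definition, this says that $\sigma_{\alpha,i}$ is adapted to a hierarchy on $Z_\alpha$. For each cell $Q$ of that hierarchy, let $[\alpha,Q]$ be the set of words that begin with $\alpha$ followed by a letter of $Q$. These sets form a hierarchy on $\Omega$. Consider the block of $\Sigma_i$ with $x\notin[\alpha,Q]$ and $y\in[\alpha,Q]$. The rows $x$ that begin with $\alpha$ form a pull-back of $\sigma_{\alpha,i}|_{Q^c\times Q}$. On the other rows, $\Sigma_i(x,y)$ does not depend on $y$. Hence the block has norm at most 2. The opposite block is treated in the same way.
\end{proof}

\section{Down-sets of bounded width}\label{secWidth}

Let $\HH$ be a finite partially ordered set and let $f:\HH\to\T$. For $C,V\subset\HH$, put
\begin{align*}
f(C)=\prod_{g\in C}f(g),\qquad F(C,V)=f(C\cap V).
\end{align*}
Let $\DD_N$ be the family of down-sets of width at most $N$. For Theorem B we only need to estimate $F$ on $\DD_N\times\DD_N$, but the induction requires more general rows. Let $\CC_{N,n}$ be the family of convex sets $C$ of width at most $n$ such that $\dn C\in\DD_N$. Note that $\DD_N\subset\CC_{N,N}$.

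\begin{prop}\label{propmain}
For each $N\geq1$ there is a constant $K_N\geq1$, independent of $\HH$ and $f$, such that
\begin{align*}
\|F|_{\CC_{N,n}\times\DD_N}\|_{(n)}\leq K_N,\qquad\forall n\geq1.
\end{align*}
\end{prop}

Since $\CC_{N,n}=\CC_{N,N}$ for $n\geq N$, we may assume that $n\leq N$. We may also assume that $\dn g\in\DD_N$ for all $g\in\HH$, because the other elements belong to none of the sets involved.

\subsection{Chains}
We start with the case of trees.

\begin{lem}\label{lemN1}
Proposition \ref{propmain} holds for $N=1$.
\end{lem}
\begin{proof}
Encode $U\in\DD_1$ by the list of its elements in increasing order, padded with blanks to a fixed length. For $U\neq V$, the intersection $U\cap V$ is the longest common prefix. So $F$ is the sum of a diagonal kernel and a kernel glued from constants of modulus at most 1. By Lemma \ref{lemglue}, $\|F\|_{(1)}\leq9$ on $\DD_1\times\DD_1$.

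If $C\in\CC_{1,1}$, then $U=\dn C$ and $U'=U\setminus C$ belong to $\DD_1$, and
\begin{align*}
F(C,V)=1+f(U')^{-1}\big(F(U,V)-F(U',V)\big).
\end{align*}
This is checked by separating the cases $U'\subset V$ and $U'\not\subset V$. Hence $K_1=19$ works.
\end{proof}

\subsection{Layers}
From now on, $N\geq2$ and Proposition \ref{propmain} is assumed for $N-1$. Define the \emph{layers} $L_1,L_2,\dots$ recursively by
\begin{align*}
L_k=\{g\in\HH\setminus L_{<k}\ :\ \dn g\setminus L_{<k}\text{ has width less than }N\},
\end{align*}
where $L_{<k}$ is the union of the previous layers. Each $L_{\leq k}$ is a down-set. The layers exhaust $\HH$, since $L_k$ contains the minimal elements of $\HH\setminus L_{<k}$. For the hyperplanes of a cube complex, this is the partition by $N$-rank of \cite[\S2]{Wri}.

\begin{lem}\label{lemlayers}
Let $U\in\DD_N$ and $k\geq1$.
\begin{itemize}
\item[(i)] If $h\in U\cap L_k$ and $g\in U\setminus L_{\leq k+1}$, then $h<g$.
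\item[(ii)] If $U\not\subset L_{\leq k}$, then $U\cap L_k$ has width $N$.
\end{itemize}
\end{lem}
\begin{proof}
In (i), the set $\dn g\setminus L_{\leq k}$ contains an antichain of size $N$. As $U$ has width at most $N$, some element $a$ of this antichain is comparable with $h$. Since $L_{\leq k}$ is a down-set, we must have $h<a\leq g$.

For (ii), let $g$ be minimal in $U\setminus L_{\leq k}$. Then $\dn g\setminus L_{<k}$ contains an antichain of size $N$. This antichain does not contain $g$, because $N\geq2$. By minimality it lies in $L_k$.
\end{proof}

\begin{lem}\label{lemcover}
Let $D$ be a finite partially ordered set of width at most $N$. There are down-sets $D^1,\dots,D^N$ of $D$, of width less than $N$, such that every down-set of $D$ of width less than $N$ is contained in one of them.
\end{lem}
\begin{proof}
If $D$ has width less than $N$, take $D^i=D$. Otherwise, partition $D$ into chains $\gamma_1,\dots,\gamma_N$. Every antichain of size $N$ meets each $\gamma_i$. Let $a_i$ be the least element of $\gamma_i$ that belongs to such an antichain. The $a_i$ form an antichain: if $a_i<a_j$, then an antichain of size $N$ through $a_i$ could not meet $\gamma_j$. Put $D^i=\{g\in D:g\not\geq a_i\}$. This down-set contains no antichain of size $N$. A down-set of width less than $N$ omits some $a_i$, and so lies in $D^i$.
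\end{proof}

We fix such a choice for each subset $D\subset\HH$ of width at most $N$. For nonempty $I\subset\{1,\dots,N\}$, put $D^I=\bigcap_{i\in I}D^i$. If a set $W$ is contained in some $D^{i}$, then
\begin{align}\label{incexc}
f(W)=\sum_{I\neq\varnothing}(-1)^{|I|+1}f(W\cap D^I).
\end{align}
Indeed, the terms indexed by $I$ and $I\cup\{i\}$ cancel whenever $i\notin I\neq\varnothing$.

\subsection{The inductive step}
We enlarge the family of rows in stages. The constants $K',K'',K'''\geq1$ below depend only on $N$. A \emph{piece} is a convex set contained in $\dn g\cap L_k$, for some $k$ and some $g\in L_k$.

\begin{lem}\label{lempiece}
On the pairs $(C,V)$ where $C$ is a piece of width at most $n$ and $V\in\DD_N$, we have $\|F\|_{(n)}\leq K'$.
\end{lem}
\begin{proof}
We treat the pieces lying in even layers; the odd ones are handled identically. For $V\in\DD_N$ and $I\neq\varnothing$, put
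\begin{align*}
V_I=\bigcup_{k\text{ even}}(V\cap L_k)^I.
\end{align*}
Let $C\subset\dn g\cap L_k$, with $g\in L_k$ and $k$ even. Then $C\cap V$ lies in $\dn g\cap V\cap L_k$, which is a down-set of $V\cap L_k$ of width less than $N$. By \eqref{incexc},
\begin{align}\label{pieceexp}
F(C,V)=\sum_{I\neq\varnothing}(-1)^{|I|+1}F(C,V_I).
\end{align}

Fix $I$. We define a weaker order $\preceq$ on the union $\HH'$ of the even layers. On each layer it agrees with $\leq$. For $h\in L_k$ and $g\in L_l$ with $k<l$, we declare $h\preceq g$ if $h\in(\dn g)_I$. By Lemma \ref{lemlayers}(i), if $V\in\DD_N$ and $g\in V\cap L_l$, then $V\cap L_k=\dn g\cap L_k$ for all $k\leq l-2$. Hence
\begin{align}\label{past}
V_I\cap L_k=(\dn g)_I\cap L_k\qquad\text{for all even }k\leq l-2.
\end{align}
To check transitivity, let $h\preceq g\preceq g'$. If $h$ lies in a lower layer than $g$, apply \eqref{past} with $V=\dn g'$. If $h,g\in L_k$ and $g'$ lies in a higher layer, use the fact that $(\dn g'\cap L_k)^I$ is a down-set of $L_k$. The remaining case is trivial.

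By \eqref{past}, $V_I$ is a down-set of $(\HH',\preceq)$ in which any two elements from different layers are comparable. Its intersection with each layer has width less than $N$, so the same is true of $V_I$. For $g\in L_l$ with $l$ even, the $\preceq$-down-set generated by $g$ is
\begin{align*}
(\dn g\cap L_l)\cup\big((\dn g)_I\cap L_{<l}\big),
\end{align*}
and it has width less than $N$ for the same reason. A piece in an even layer remains convex for $\preceq$ and keeps its width. Thus $(C,V)\mapsto F(C,V_I)$ is a pull-back of the kernel $F$ on $\CC_{N-1,n}\times\DD_{N-1}$ associated with $(\HH',\preceq)$. By \eqref{pieceexp} and the induction hypothesis, $K'=2^{N+1}K_{N-1}$ works.
\end{proof}

Call a set \emph{thin} if it is contained in three consecutive layers. A thin convex set is a union of boundedly many pieces, but their widths may add up to more than its own width. The next proof removes this excess, which is what leads to the exponent $N$ in Theorem B.

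\begin{lem}\label{lemthin}
On the pairs $(C,V)\in\CC_{N,n}\times\DD_N$ with $C$ thin, we have $\|F\|_{(n)}\leq K''$.
\end{lem}
\begin{proof}
Let $C\in\CC_{N,n}$ be thin. For each of the three layers $L_k$, list the maximal elements $g_1,g_2,\dots$ of $C\cap L_k$; there are at most $N$ of them. The sets
\begin{align*}
(C\cap L_k\cap\dn g_j)\setminus\dn\{g_1,\dots,g_{j-1}\}
\end{align*}
are pieces. Ordering them first by $k$ and then by $j$, and adding empty sets if necessary, we obtain a partition $C=C_1\sqcup\dots\sqcup C_{3N}$ in which each $C_1\cup\dots\cup C_t$ is a down-set of $C$. Also partition $C$ into chains $\gamma_1,\dots,\gamma_n$. Let $G$ consist of the largest elements of the nonempty sets $\gamma_i\cap C_t$, so that $|G|\leq3N^2$.

Given a convex set $E$ and $g\in\HH$, consider the convex sets $E'=E\setminus\{h:h>g\}$ and $E''=E\setminus\dn g$. For every down-set $V$,
\begin{align}\label{cut}
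F(E,V)=F(E',V)+f(E\cap\dn g)\big(F(E'',V)-F(E'\cap E'',V)\big).
\end{align}
Indeed, if $g\in V$, then $\dn g\subset V$ and the last term equals $F(E,V)-F(E',V)$. If $g\notin V$, then $E\cap V=E'\cap V$ and the last term vanishes.

Starting from $C$, apply \eqref{cut} to all the terms for each $g\in G$ in turn. After padding with zero terms, this gives
\begin{align*}
F(C,V)=\sum_{\nu=1}^{3^{3N^2}}c_\nu(C)\,F(C^\nu,V),\qquad|c_\nu(C)|\leq1,
\end{align*}
where the coefficients $c_\nu(C)$ and the convex sets $C^\nu\subset C$ do not depend on $V$. For each $g\in G$, the set $C^\nu$ misses either $\dn g$ or $\{h:h>g\}$. It follows that $\gamma_i\cap C^\nu$ meets at most one $C_t$. For if it met $C_s$ and $C_t$ with $s<t$, this alternative would fail at $g=\max(\gamma_i\cap C_s)$. Therefore the widths $n_t$ of the pieces $C^\nu\cap C_t$ satisfy $\sum_tn_t\leq n$.

Fix $\nu$, and divide the rows $C$ into at most $(N+1)^{3N}$ classes according to the vector $(n_t)$. On each class, Lemma \ref{lempiece} shows that
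\begin{align*}
F(C^\nu,V)=\prod_{t\,:\,n_t\geq1}F(C^\nu\cap C_t,V)
\end{align*}
has $\|\cdot\|_{(n)}$ norm at most $(K')^N$. Hence $K''=3^{3N^2}(N+1)^{3N}(K')^N$ works.
\end{proof}

\begin{lem}\label{lemdown}
On $\DD_N\times\DD_N$, we have $\|F\|_{(N)}\leq K'''$.
\end{lem}
\begin{proof}
For $U\neq V$, let $k=k(U,V)$ be the least index with $U\cap L_k\neq V\cap L_k$. Then
\begin{align}\label{window}
U\cap V\subset L_{\leq k+1}.
\end{align}
Otherwise, by Lemma \ref{lemlayers}(i), some element of $U\cap V$ would lie above all of $(U\cup V)\cap L_k$, which forces $U\cap L_k=V\cap L_k$.

Fix $e\in\{0,1\}$. Put $L_0=\varnothing$ and $M_j=L_{2j-2+e}\cup L_{2j-1+e}$ for $j\geq1$. Encode $U\in\DD_N$ by the word $(U\cap M_1,U\cap M_2,\dots)$, cut at a fixed length beyond which all the $M_j$ are empty. Let $\alpha$ be a prefix of length $j-1$, identified with the union of its letters, and let $l=2j-2+e$. For $C,D\in Z_\alpha$, define
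\begin{align*}
\phi_\alpha(C,D)=f(\alpha)\,\one_{\{C\cap L_l\neq D\cap L_l\}}\,F(C,\alpha\cup D).
\end{align*}
Here $C\in\CC_{N,N}$ is thin and $\alpha\cup D\in\DD_N$. By \eqref{Gro}, the indicator has $\|\cdot\|_{cb}$ norm at most 2. So Lemma \ref{lemthin} gives $\|\phi_\alpha\|_{(N)}\leq2K''$.

By \eqref{window}, the glued kernel $\Phi_e$ equals $F(U,V)$ when $U\neq V$ and $k(U,V)\equiv e\pmod 2$, and it vanishes otherwise. Thus $F-\Phi_0-\Phi_1$ is diagonal, and Lemma \ref{lemglue} gives the result with $K'''=1+2^{N+4}K''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
In view of Lemmas \ref{lemN1} and \ref{lemthin}, only the rows $C\in\CC_{N,n}$ that are not thin remain. Let $L_l$ be the lowest layer meeting such a set $C$, and put $U=\dn C$. By Lemma \ref{lemlayers}(i) and convexity, $U\setminus L_{\leq l+1}\subset C$. Since $U\not\subset L_{\leq l+2}$, Lemma \ref{lemlayers}(ii) shows that $C$ has width $N$. Hence these rows occur only when $n=N$.

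Put $C_0=C\cap L_{\leq l+2}$ and $U_0=U\cap L_{\leq l+2}$. We claim that
\begin{align*}
F(C,V)=F(C_0,V)+f(U\setminus C)^{-1}\big(F(U,V)-F(U_0,V)\big),\qquad\forall V\in\DD_N.
\end{align*}
This is clear if $U\cap V\subset U_0$. Otherwise, Lemma \ref{lemlayers}(i) shows that $V$ contains $U\cap L_{\leq l+1}$, and hence $U\setminus C=U_0\setminus C_0$. In that case $F(U,V)=f(U\setminus C)F(C,V)$ and $F(U_0,V)=f(U\setminus C)F(C_0,V)$, which proves the claim. Since $C_0$ is thin and $U,U_0\in\DD_N$, Lemmas \ref{lemthin} and \ref{lemdown} complete the induction, with $K_N=2K''+2K'''$.
\end{proof}

\section{Radial multipliers on Schatten classes}\label{secSchatten}

We now return to a CAT(0) cube complex $X$ of dimension at most $N$.

\begin{proof}[Proof of Theorem B]
It suffices to bound the restriction of $z^d$ to $Y\times Y$, for each finite $Y\subset X$. Let $\HH=\bigcup_{x\in Y}D(x)$, and let $f$ be the constant function $z^{-2}$. By Lemma \ref{lemD}, $D(x)\in\DD_N$ for $x\in Y$, and
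\begin{align*}
z^{d(x,y)}=z^{|D(x)|}\,z^{|D(y)|}\,F(D(x),D(y)).
\end{align*}
Proposition \ref{propmain} and \eqref{degree} give the upper bound, with $\kappa_N=\kappa^NK_N$.

For the lower bound, restrict $\mathrm{i}^{|x-y|}$ on $\Z$ to the rows $x=2a$ and the columns $y=2b+1$. The resulting kernel is
\begin{align*}
\mathrm{i}\,(-1)^a(-1)^b\big(2\cdot\one_{\{a\leq b\}}-1\big).
\end{align*}
The triangular truncation $\one_{\{a\leq b\}}$ has norm at least $\max\{1,cp_*\}$ on $S_p$, for an absolute constant $c>0$ \cite{GK}. So $\mathrm{i}^d$ has norm at least $cp_*$ on $S_p(\ell_2(\Z))$. On $\Z^N$, the kernel $\mathrm{i}^d$ is the $N$-th tensor power of this one, and testing on tensor products gives $(cp_*)^N$.
\end{proof}

The passage from Theorem B to Theorem C is the transference argument used for trees in \cite{GPPW}, which goes back to Coifman and Weiss \cite{CW}.

\begin{proof}[Proof of Theorem C]
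Put $K=\kappa_Np_*^N$. For a finitely supported matrix $A$ with entries in $M_r(\C)$, define $J(A):\T\to S_p$ by $J(A)(z)=M_{z^d}(A)$. The coefficient of $z^n$ in $J(A)$ is the part of $A$ supported on $\{d=n\}$. Therefore
\begin{align*}
J(M_\phi(A))=(T_{\dot\phi}\otimes\mathrm{id})J(A).
\end{align*}
Since $M_{\bar z^d}$ is the inverse of $M_{z^d}$, Theorem B gives
\begin{align*}
K^{-1}\|A\|_{S_p}\leq\|J(A)\|_{L_p(\T;S_p)}\leq K\|A\|_{S_p}.
\end{align*}
It follows that $\|M_\phi(A)\|_{S_p}\leq K^2\|T_{\dot\phi}\|_{cb,p}\|A\|_{S_p}$.

If $X$ has infinite diameter, it contains geodesics of every finite length. By restriction, $\|\phi\|_{cb,p}$ dominates the $\|\cdot\|_{cb,p}$ norm of the kernel $\dot\phi(|i-j|)$ on $\Z\times\Z$. The latter equals $\|T_{\dot\phi}\|_{cb,p}$ by a theorem of Neuwirth and Ricard \cite[Theorem 2.7]{NR}.
\end{proof}

\end{document}
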